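\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,bm,booktabs,times}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bU}{\beta_{\bar U}}
\newcommand{\bZ}{\beta_{\bar Z}}

\title{\bf Identifiability under unmeasured spatial confounding and interference: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This manuscript revisits the theorem of \citet{PS} that, on a ring graph, all nine parameters of a model with interference and an unmeasured spatial confounder are identifiable. We replace its proof by a comparison of coefficients in three rational functions, which needs no earlier identifiability result and works for every ring with at least six units. The comparison also shows that the theorem is false as stated: two parameter vectors with different local effects can generate the same data. We prove the exact statement. The interference effect is identifiable, all parameters are identifiable up to one sign, and an explicit condition describes when that sign is determined too. The original conclusion holds in full if it is read as local identifiability, or if the coefficient of the neighborhood confounder is constrained in sign. The same argument covers general networks.
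\end{abstract}

\section{Introduction}

Pollution emitted in one county can harm the residents of the next, and neighboring counties share risk factors that go unrecorded. A study of its health effects therefore faces interference and unmeasured spatial confounding together. \citet{PS} proposed a model for this situation in which the exposure and the confounder are jointly conditional autoregressive. Their Theorem~1 concerns a ring of $n$ units and makes two claims. The first is that the data reveal whether spatial confounding is present. The second is that, when it is present, every parameter is identifiable as $n\to\infty$.

Their proof builds on \citet{SP}, who studied the ring without interference. It takes from that work an identifiability theorem for the exposure model and the limiting entries of an inverse circulant matrix, and then computes the outcome covariance separately at lags zero, one, and two or more. \citet{Guan} established identifiability for related models in the spectral domain. The closest recent work is that of \citet{TLL}, who extended the result of \citet{SP} to finite graphs with enough distinct eigenvalues or with unequal degrees. Their outcome model has no neighborhood terms, and they leave the case of interference open. We know of no other proof for that case.

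We make four contributions. (a)~We give a self-contained argument that uses only Gaussian conditioning and one fact about cubic polynomials. (b)~We show by example that the second claim above is false, so it cannot be proved without qualification. (c)~We prove the first claim as stated, and the second at every parameter value where it is true. (d)~We extend the results beyond the ring.

The fact about polynomials is not ours. It is the standard argument that a graph of diameter $k$ has more than $k$ distinct eigenvalues \citep[Proposition~1.3.3]{BH}, a result which \citet{TLL} also invoke. \citet{BDF} used the linear independence of low powers of a network matrix in the same way to identify peer effects. What we add is a parametrization in which the rest of the proof consists of reading off coefficients.

\section{A model with interference and unmeasured spatial confounding}

\subsection{Assumptions on the confounder, the exposure and the outcome}

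Let $A$ be a symmetric $n\times n$ adjacency matrix with nonnegative entries, zero diagonal and row sums $d_i>0$. Put $D=\mathrm{diag}(d_1,\dots,d_n)$ and $W=D^{-1}A$, so that $W$ averages over neighbors. On the ring, $A_{ij}=1$ if $i-j\equiv\pm1 \pmod n$ and $A_{ij}=0$ otherwise, so $D=2I$. The exposure $\bm Z$ and the outcome $\bm Y$ are observed, and the confounder $\bm U$ is not. Without covariates, and with the normalization $\beta_U=1$, the model of \citet{PS} is the following.

\begin{assumption}\label{ass:UZ}
The vector $(\bm U,\bm Z)$ is normal with mean zero and positive definite precision matrix
\[
\begin{pmatrix}G&Q\\Q&H\end{pmatrix}
=\begin{pmatrix}\tau_U^2(D-\phi_UA)&-\rho\tau_U\tau_ZD\\-\rho\tau_U\tau_ZD&\tau_Z^2(D-\phi_ZA)\end{pmatrix},
\qquad \tau_U,\tau_Z>0 .
\]
\end{assumption}

\begin{assumption}\label{ass:Y}
The outcome is
\[
\bm Y=\beta_Z\bm Z+\bZ W\bm Z+\bm U+\bU W\bm U+\bm\epsilon ,
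\]
where, given $(\bm U,\bm Z)$, the error $\bm\epsilon$ has mean zero and variance $\sigma_Y^2I$ with $\sigma_Y^2>0$.
\end{assumption}

The local effect is $\beta_Z$, the interference effect is $\bZ$, and the full parameter is
\[
\theta=(\beta_Z,\bZ,\bU,\rho,\tau_U,\phi_U,\tau_Z,\phi_Z,\sigma_Y^2).
\]
Unknown intercepts would change nothing below. Our arguments use only the covariance matrix of $(\bm Z,\bm Y)$, and the two intercepts can match any constant means.

\subsection{Global and local identifiability}

A function of $\theta$ is \emph{identifiable} at the true value if it is the same for all parameter vectors that can produce the true distribution of $(\bm Z,\bm Y)$. The vector $\theta$ is \emph{locally identifiable} if no other such vector lies in some neighborhood of it \citep{Roth}. Our positive statements hold for any errors that satisfy Assumption~\ref{ass:Y}. Our negative statements refer to independent normal errors, the specification that \citet{PS} fit.

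\section{Identifiability of local and interference effects on a ring graph}

In this notation, Theorem~1 of \citet{PS} asserts that whether $\rho\phi_U=0$ is identifiable, and that $\theta$ is identifiable as $n\to\infty$ whenever $\rho\phi_U\ne0$. The following example contradicts the second assertion.

\begin{proposition}\label{prop:example}
With normal errors, the two parameter vectors below give the same distribution of $(\bm Z,\bm Y)$ on every ring with $n\ge3$.
\[
\begin{array}{lccccccccc}
\toprule
&\beta_Z&\bZ&\bU&\rho&\tau_U&\phi_U&\tau_Z&\phi_Z&\sigma_Y^2\\
\midrule
\theta &0.35&0.8&0.3&0.35&1&0.6&1&0.4&2\\
\theta'&0&0.8&-0.15&0.35&0.5&0.6&1&0.4&0.5\\
\bottomrule
\end{array}
\]
\end{proposition}

The exposure has a local effect under $\theta$ and none under $\theta'$. Both vectors obey the prior constraints $\phi_U>0$ and $\phi_Z<\phi_U$ of \citet{PS}. Our main result says that a twofold ambiguity of this kind is the only obstruction.

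\begin{theorem}\label{thm:ring}
Let Assumptions \ref{ass:UZ} and \ref{ass:Y} hold on a ring with $n\ge6$ units.
\begin{enumerate}
\item[(i)] Whether $\rho\phi_U=0$ is identifiable from $\bm Z$ alone.
\end{enumerate}
If $\rho\phi_U\neq0$, the following also hold.
\begin{enumerate}
\item[(ii)] The parameters $\bZ,\phi_U,\tau_Z,\phi_Z$ and $|\rho|$ are identifiable. The distribution of $(\bm Z,\bm Y)$ and the sign of $\rho\bU$ together determine $\theta$. At most two vectors produce the distribution, so $\theta$ is locally identifiable.
\item[(iii)] The whole vector $\theta$ is identifiable if and only if
\begin{equation}\label{eq:condition}
\bU\in\{0,\,-\phi_U/2\}
\qquad\text{or}\qquad
\sigma_Y^2\le\frac{2\bU(\bU+\phi_U)}{\phi_U^2\tau_U^2}.
\end{equation}
Otherwise the second vector has local effect $\beta_Z-2\rho\tau_Z\bU/(\phi_U\tau_U)\ne\beta_Z$.
\item[(iv)] In the model constrained by $\bU\phi_U\ge0$, the whole vector $\theta$ is identifiable.
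\end{enumerate}
\end{theorem}

Supplement~A contains the proof. Supplement~B verifies the example and locates the error in the earlier argument.

The proof shows where each piece of information comes from. The precision of $\bm Z$, the regression of $\bm Y$ on $\bm Z$, and the residual variance are each a rational function of $W$. The pole of the first reveals $\phi_U$. The confounding bias in the second has two parts: one decays with distance and can be seen, while the other is a multiple $b\bm Z$ of the exposure and looks like a local effect. The third reveals $b^2$, but not the sign of $b$.

We add three comments. (a)~The theorem also holds in the limit $n\to\infty$ used by \citet{PS}; see Remark~\ref{rem:limit}. (b)~When $\phi_U>0$, the constraint in (iv) says that the local and neighborhood values of the confounder do not push the outcome in opposite directions. (c)~The failure is not confined to a null set. With the other parameters fixed, \eqref{eq:condition} fails for every sufficiently small $\bU\ne0$.

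\section{Identifiability on a general spatial network}

\citet{PS} conjectured that identifiability extends to networks with enough pairs of units at different distances. One pair at distance three is enough for our argument, where distance is the number of edges in a shortest path. As in \citet{TLL}, unequal degrees carry additional information.

\begin{theorem}\label{thm:network}
Let Assumptions \ref{ass:UZ} and \ref{ass:Y} hold on a network with two units at distance three. Then parts (i), (ii) and (iv) of Theorem~\ref{thm:ring} hold. If all degrees equal $d$, so does part (iii), with $d\sigma_Y^2/2$ in place of $\sigma_Y^2$ in \eqref{eq:condition}. If the degrees are not all equal and $\rho\phi_U\ne0$, then $\theta$ is identifiable if and only if $\bU\ne-\phi_U$.
\end{theorem}

The proof is in Supplement~C. The last case includes the line graph on which \citet{PS} ran their main simulations.

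\section{Discussion}

When $\rho\phi_U\neq0$, the interference effect is identifiable on all the networks considered here. The local effect needs more care. On a regular graph the likelihood can be identical at two vectors with different local effects, and then only the prior can favor one of them. Requiring $\bU\ge0$ along with $\phi_U>0$ removes the ambiguity, but this is a substantive assumption about the confounder.

Like the theorem they correct, our results concern distributions and do not establish consistency of an estimator computed from one realization. The distinction may matter on nearly regular networks such as the line graph, where only two units have a different degree. We have also used one adjacency matrix for $G$, $H$ and the neighborhood averages. Models with several such matrices are not covered.

\clearpage
\begin{center}{\Large Supplementary Materials}\end{center}
\setcounter{equation}{0}
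\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\renewcommand{\theremark}{S.\arabic{remark}}

\section*{Supplement A. Identifiability on the ring}

A ring with $n\ge6$ has two units at distance three, so the following lemma applies to it.

\begin{lemma}\label{lem}
Suppose that two units are at distance three. Among functions $f(x)=u+vx+w/(1-\phi x)$ with $I-\phi W$ invertible, the matrix $f(W)$ determines the rational function $f$.
\end{lemma}

\begin{proof}
If $f(W)=\tilde f(W)$, then $q(x)=(1-\phi x)(1-\tilde\phi x)\{f(x)-\tilde f(x)\}$ is a polynomial of degree at most three with $q(W)=0$. Suppose that $q\neq0$ has degree $k$, and take units $i,j$ at distance $k$. Then $(W^l)_{ij}=0$ for $l<k$ and $(W^k)_{ij}>0$. Hence $q(W)_{ij}\ne0$, a contradiction.
\end{proof}

Once $\phi\ne0$ is known, $f$ in turn determines $u,v,w$, because the functions $1$, $x$ and $1/(1-\phi x)$ are linearly independent.

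\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Put $T=I-\phi_UW$ and $r=\rho^2\tau_Z^2$. Since $G=\tau_U^2DT$, the matrix $T$ is invertible. Gaussian conditioning gives
\[
\Var(\bm Z)^{-1}=H-QG^{-1}Q,\qquad
\bm U\mid\bm Z\sim N\Big(\frac{\rho\tau_Z}{\tau_U}T^{-1}\bm Z,\ \frac1{\tau_U^2}T^{-1}D^{-1}\Big).
\]

\medskip\noindent\textbf{Information in $\Var(\bm Z)$.}
Substituting for $G$, $H$ and $Q$,
\begin{equation}\label{eq:Z}
D^{-1}\Var(\bm Z)^{-1}=\tau_Z^2I-\tau_Z^2\phi_ZW-rT^{-1}.
\end{equation}
By Lemma~\ref{lem}, the function $\tau_Z^2-\tau_Z^2\phi_Zx-r/(1-\phi_Ux)$ is identifiable. It has a finite pole exactly when $\rho\phi_U\ne0$, which proves (i). Assume this from now on. The pole is at $1/\phi_U$, so it gives $\phi_U$, and the coefficients give $\tau_Z$, $\phi_Z$ and $r$.

\medskip\noindent\textbf{Information in $\E(\bm Y\mid\bm Z)$ and $\Var(\bm Y\mid\bm Z)$.}
Write $(\rho\tau_Z/\tau_U)(I+\bU W)=aI+bT$, where $a$ and $b$ are defined by
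\begin{equation}\label{eq:ab}
a+b=\frac{\rho\tau_Z}{\tau_U},\qquad b=-(a+b)\frac{\bU}{\phi_U}.
\end{equation}
The confounder enters $\bm Y$ as $(I+\bU W)\bm U$. Given $\bm Z$, this term has mean $(aI+bT)T^{-1}\bm Z$ and, because $D^{-1}W^\top=WD^{-1}$, variance $r^{-1}(aI+bT)^2T^{-1}D^{-1}$. Therefore
\begin{align}
\E(\bm Y\mid\bm Z)&=\{(\beta_Z+b)I+\bZ W+aT^{-1}\}\bm Z,\label{eq:mean}\\
r\,\Var(\bm Y\mid\bm Z)\,D&=r\sigma_Y^2D+2ab\,I+b^2T+a^2T^{-1}.\label{eq:var}
\end{align}
On the ring $D=2I$, so Lemma~\ref{lem} applies to both matrices. Reading off the coefficients of \eqref{eq:Z}, \eqref{eq:mean} and \eqref{eq:var}, we identify
\begin{equation}\label{eq:list}
\phi_U,\ \ \tau_Z,\ \ \phi_Z,\ \ r;\qquad \bZ,\ \ a,\ \ \beta_Z+b;\qquad b^2,\ \ r\sigma_Y^2+ab .
\end{equation}
Conversely, these nine numbers determine the three matrices, and so, with normal errors, the distribution of $(\bm Z,\bm Y)$.

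\medskip\noindent\textbf{Recovering the parameters.}
Given $b$, the list \eqref{eq:list} yields $\beta_Z$ and $\sigma_Y^2$, and \eqref{eq:ab} yields
\begin{equation}\label{eq:recover}
\tau_U=\frac{\sqrt r}{|a+b|},\qquad \rho=\frac{(a+b)\tau_U}{\tau_Z},\qquad \bU=-\frac{\phi_U\,b}{a+b}.
\end{equation}
Only the sign of $b$ is missing from the list, and it is the sign of $-\rho\bU\phi_U$. As $|\rho|=\sqrt r/\tau_Z$, this proves (ii).

The only possible second vector thus replaces $(b,\beta_Z,\sigma_Y^2)$ by $(-b,\ \beta_Z+2b,\ \sigma_Y^2+2ab/r)$ and recomputes \eqref{eq:recover}. It is admissible and different from $\theta$ exactly when
\[
b\ne0,\qquad a-b\ne0,\qquad \sigma_Y^2+2ab/r>0 .
\]
Positive definiteness adds no condition, since $D-\phi_UA$ and the Schur complement $H-QG^{-1}Q$ are unchanged. By \eqref{eq:ab},
\[
b=-\frac{\rho\tau_Z\bU}{\phi_U\tau_U},\qquad
a-b=\frac{\rho\tau_Z(\phi_U+2\bU)}{\phi_U\tau_U},\qquad
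\frac{ab}{r}=-\frac{\bU(\bU+\phi_U)}{\phi_U^2\tau_U^2},
\]
which proves (iii). Finally, if $\bU\phi_U\ge0$ and $b\ne0$, the last identity gives $ab<0$. This cannot hold for both $b$ and $-b$, which proves (iv).
\end{proof}

\begin{remark}\label{rem:limit}
Suppose that only the limits as $n\to\infty$ of the three matrices, at each fixed lag, are available. Positive definiteness on even rings forces $|\phi_U|<1$, so $T^{-1}=\sum_{k\geq0}\phi_U^kW^k$. At a fixed lag, the entry of $W^k$ lies in $[0,1]$ and for large $n$ equals that of $W_\infty^k$, where $W_\infty$ averages over the two neighbors in $\mathbb Z$. By dominated convergence, the limits are given by \eqref{eq:Z}, \eqref{eq:mean} and \eqref{eq:var} with $W_\infty$ in place of $W$. The proof of Lemma~\ref{lem} applies unchanged to $W_\infty$ as an operator on bounded sequences. The limits therefore determine exactly the list \eqref{eq:list}, and Theorem~\ref{thm:ring} holds for them too.
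\end{remark}

\section*{Supplement B. Two parameter vectors with the same distribution}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
On the ring, $W$ is symmetric with eigenvalues $x\in[-1,1]$. For these, $1-0.6x>0$ and $(1-0.6x)(1-0.4x)\ge0.24>0.35^2$. Hence $G$ and its Schur complement are positive definite under both vectors. The vectors share $\phi_U,\tau_Z,\phi_Z,\bZ$, $r=0.1225$ and $a=0.525$, while $b=-0.175$ under $\theta$ and $b=0.175$ under $\theta'$. Both give $\beta_Z+b=0.175$ and $\sigma_Y^2+ab/r=1.25$. The identities \eqref{eq:Z}, \eqref{eq:mean} and \eqref{eq:var} hold for every $n\ge3$, so the two normal distributions coincide.
\end{proof}

\begin{remark}
Supplement~D of \citet{PS} recovers $\bU$ from the ratio of the limiting residual covariances at lags two and one, which is asserted to be a bijective function of $\bU$. At $\phi_U=0.6$, their expression for this ratio reduces to
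\[
\frac{(3+5\bU)^2}{3\,(9+30\bU+7\bU^2)},
\]
which equals $25/69$ at both $\bU=0.3$ and $\bU=-0.15$. Their final step also treats $\bm Z$, $W\bm Z$, $G^{-1}\bm Z$ and $WG^{-1}\bm Z$ as linearly independent, whereas $G^{-1}\bm Z-\phi_UWG^{-1}\bm Z=\bm Z/(2\tau_U^2)$.
\end{remark}

\section*{Supplement C. Identifiability on other networks}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Apart from Lemma~\ref{lem}, the proof of Theorem~\ref{thm:ring} used the ring only to set $D=2I$ in \eqref{eq:var}. If $D=dI$, it applies with $d\sigma_Y^2/2$ in place of $\sigma_Y^2$.

Now let the degrees be unequal. Part (i) holds as before and, when $\rho\phi_U\ne0$, the first seven entries of \eqref{eq:list} are identified as before. Since $W\bm 1=\bm 1$, the $i$th row sum of \eqref{eq:var} is $r\sigma_Y^2d_i$ plus a term that does not depend on $i$. Two rows with different degrees thus give $\sigma_Y^2$. After subtracting $r\sigma_Y^2D$, Lemma~\ref{lem} gives $b^2$ and $ab$, and (ii) follows from \eqref{eq:recover}.

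By \eqref{eq:ab}, $a=0$ exactly when $\bU=-\phi_U$. If $a\ne0$, then $ab$ determines $b$ and hence $\theta$. This also proves (iv), because $\bU\phi_U\ge0$ excludes $\bU=-\phi_U$. If $a=0$, replacing $(\rho,\beta_Z)$ by $(-\rho,\beta_Z+2b)$ turns $b$ into $-b$. The result is a different admissible vector with the same \eqref{eq:Z}, \eqref{eq:mean} and \eqref{eq:var}, so $\theta$ is not identifiable.
\end{proof}

\end{document}
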